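\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\begin{document}

\title{Strong stability of sharp spherical codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every sharp spherical code spanning its ambient space is linearly stable: if the bound on inner products is relaxed by $\varepsilon$, the points can move only by $O(\varepsilon)$, with an explicit constant. For the minimal vectors of $E_8$ and of the Leech lattice we find the best possible stability constants for Gram matrices, which are $14$ and $85/4$. We also lower the Lipschitz constants $10^{206}$ and $10^{3120}$ of B\"or\"oczky and Glazyrin to $28$ and $88$.
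\end{abstract}

\section{Definitions and main results}

Let $d\geq 2$. A $(d,N,s)$-code is a set of $N$ unit vectors in $\R^d$ in which any two distinct vectors have inner product at most $s$. We compare codes of equal size in two ways, both used in \cite{BG}.

\begin{definition}
Codes $X$ and $Y$ are $\eta$-close if they can be labelled so that corresponding entries of their Gram matrices differ by at most $\eta$. We write $\dist(X,Y)\leq\eta$ if, after labelling the codes and applying an isometry of $\mathbb{S}^{d-1}$ to $Y$, corresponding points are at spherical distance at most $\eta$.
\end{definition}

Let $Q_0=1$, $Q_1=t$, $Q_2=\frac{dt^2-1}{d-1},\ldots$ be the Gegenbauer polynomials of $\mathbb{S}^{d-1}$, normalized by $Q_l(1)=1$. We write $f_l$ for the coefficient of $Q_l$ in a polynomial $f$. The kernels $Q_l(\ip xy)$ are positive semi-definite. Hence, if all $f_l\geq0$, every code $Y$ satisfies
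\begin{equation}\label{lp}
\sum_{x,y\in Y}f(\ip xy)\ \geq\ f_0|Y|^2+f_l\sum_{x,y\in Y}Q_l(\ip xy)\ \geq\ f_0|Y|^2\qquad(l\geq1).
\end{equation}
If also $f_0>0$ and $f\leq 0$ on $[-1,s]$, this gives the linear programming bound $N\leq f(1)/f_0$ for $(d,N,s)$-codes \cite{DGS}. A code attaining such a bound is called Delsarte-tight. Apart from the $600$-cell, all known Delsarte-tight codes are of the following kind (see \cite[Table 1]{CK07}).

\begin{definition}
A code is sharp if, for some $m$, it is a spherical $(2m-1)$-design and exactly $m$ inner products occur between its distinct points.
\end{definition}

B\"or\"oczky and Glazyrin \cite{BG} studied what happens to a Delsarte-tight $(d,N,s)$-code when $s$ is replaced by $s+\varepsilon$ for a small $\varepsilon$. The number of points cannot grow, and the $N$-point codes satisfy a H\"older estimate. Its exponent is $1/2$ for a sharp code with an inner product in $(-1,s)$. A linear estimate, called strong stability, was proved in \cite{BBGK} for the simplex, the cross-polytope, the icosahedron and the $600$-cell.

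The main results of \cite{BG} are linear estimates for the minimal vectors $X_8$ of $E_8$ and $X_{24}$ of the Leech lattice, scaled to unit length. These codes are optimal by \cite{Lev79,OS} and unique by \cite{BS}. The constants in \cite{BG} are $3\cdot10^{25}$ and $2\cdot10^{68}$ for Gram matrices, and $10^{206}$ and $10^{3120}$ for distances. They are obtained for $\varepsilon$ below $(6\cdot 10^7\cdot 240!\cdot 2^{240})^{-2}$ and $(4\cdot 10^{16}\cdot 196560!\cdot 4^{196560})^{-2}$, respectively. Earlier, Cohn, Jiao, Kumar and Torquato \cite{CJKT} had proved the qualitative first-order statement, infinitesimal jamming, for $X_8$ and many other kissing configurations. For the related problem on sphere packings see \cite{BRR}.

Our first result applies to all sharp codes with $m\geq2$ and does not use the list of known examples.

\begin{theorem}[Strong stability of sharp codes]\label{thm:sharp}
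Suppose that there is a sharp $(d,N,s)$-code with inner products $t_1<\dots<t_m=s$, where $m\geq2$. If $\varepsilon>0$ is small enough, then for every $(d,N,s+\varepsilon)$-code $Y$ there is a sharp $(d,N,s)$-code $X$ with
\[
\dist(X,Y)\leq\frac{4mdN}{(s-t_{m-1})(1-s)^2}\,\varepsilon .
\]
\end{theorem}

Moving a single point shows that the order $\varepsilon$ is optimal. To our knowledge, only the order $\sqrt\varepsilon$ was known for the infinite family of isotropic subspace codes and for the sharp codes with
\[
\begin{split}
(d,N)={}&(5,16),\ (6,27),\ (7,56),\ (21,162),\ (22,100),\\
&(22,275),\ (22,891),\ (23,552),\ (23,4600).
\end{split}
\]

The sharp codes with $m=1$ are the regular simplices centred at the origin. The case $N=d+1$ is in \cite{BBGK}. For $N\leq d$ strong stability fails. Indeed, take a unit vector $e$ orthogonal to the simplex and put $\eta=\varepsilon/(1-s)$. The points $\sqrt{1-\eta}\,x+\sqrt\eta\,e$ form a $(d,N,s+\varepsilon)$-code whose centroid has norm $\sqrt\eta$. (This case has to be excluded in \cite[Theorem 2]{BG} too, since the proof there compares Gram matrices of equal rank.) So \emph{a sharp code is strongly stable if and only if it spans $\R^d$}. With the $600$-cell from \cite{BBGK}, this settles all known Delsarte-tight codes.

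For the two kissing configurations we determine the optimal constant for Gram matrices.

\begin{theorem}[Optimal stability of the $(8,240,1/2)$-code]\label{thm:8}
If $0<\varepsilon\leq10^{-11}$, then every $(8,240,1/2+\varepsilon)$-code $Y$ is $(14\varepsilon+4\cdot10^4\varepsilon^2)$-close to $X_8$, and $\dist(X_8,Y)\leq28\varepsilon$. As $\varepsilon\to0$, the constant $14$ is best possible, and $28$ cannot be replaced by a number less than $7$.
\end{theorem}

\begin{theorem}[Optimal stability of the $(24,196560,1/2)$-code]\label{thm:24}
If $0<\varepsilon\leq10^{-24}$, then every $(24,196560,1/2+\varepsilon)$-code $Y$ is $(\frac{85}4\varepsilon+6\cdot10^5\varepsilon^2)$-close to $X_{24}$, and $\dist(X_{24},Y)\leq88\varepsilon$. As $\varepsilon\to0$, the constant $\frac{85}4$ is best possible, and $88$ cannot be replaced by a number less than $\frac{85}{2\sqrt{15}}=10.97\ldots$
\end{theorem}

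Two questions are not settled here. We do not find the exact constants for $\dist$ in Theorems \ref{thm:8} and \ref{thm:24}. Also, if there are non-sharp Delsarte-tight codes besides the $600$-cell, our proof does not cover them.

Section \ref{sect:graph} describes the spectrum of the contact graph of a sharp code. In Section \ref{sect:strong} we compare this spectrum with the second variation of (\ref{lp}) and prove Theorem \ref{thm:sharp}. Section \ref{sect:kissing} contains the estimates common to $X_8$ and $X_{24}$. Sections \ref{sect:8} and \ref{sect:24} complete the proofs of Theorems \ref{thm:8} and \ref{thm:24} and construct the extremal deformations.

\section{Contact graphs of sharp codes}\label{sect:graph}

The material of this section is essentially standard \cite{DGS,Lev92,CK07}; we prove it in the form needed later. Let $X$ be a sharp $(d,N,s)$-code with inner products $t_1<\dots<t_m=s$, where $m\geq2$. We write $x\sim y$, and call $xy$ an edge, if $\ip xy=s$. Let $A$ be the adjacency matrix of this graph.

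Integrals are taken with respect to the probability measure proportional to $(1-t^2)^{(d-3)/2}dt$ on $[-1,1]$. Put $r_l=1/\int Q_l^2$, so that $p_l=r_l\int pQ_l$ for every polynomial $p$. Finally, let
\[
g(t)=\prod_{j<m}(t-t_j),\qquad f(t)=(t-s)g(t)^2 .
\]

\begin{lemma}\label{lem:shell}
For $x\in X$, the size $k_j$ of the shell $\{y\in X:\ip xy=t_j\}$ does not depend on $x$. For a unit vector $e\perp x$, the averages of $\ip ey$ and $\ip ey^2$ over this shell are $0$ and $\frac{1-t_j^2}{d-1}$. Moreover $s\geq0$, and
\begin{equation}\label{quad}
N\int p=p(1)+\sum_{j=1}^mk_jp(t_j)\qquad\text{if }\deg p\leq2m-1.
\end{equation}
\end{lemma}

\begin{proof}
For $n=0,1,2$, the polynomial $\ip ey^n\prod_{i\neq j}(\ip xy-t_i)$ has degree at most $m+1\leq2m-1$ in $y$. So its average over $X$ equals its average over the sphere. The latter does not depend on the orthonormal pair $x,e$, and it is zero for $n=1$. Thus $k_j$ is constant, the first average is zero, and the second does not depend on $e$. Summing over an orthonormal basis of $x^\perp$ gives its value.

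Formula (\ref{quad}) is the design property for $p(\ip xy)$. For $p=t(1-t^2)$ it reads $\sum k_jt_j(1-t_j^2)=0$, which is impossible if $-1<s<0$.
\end{proof}

From now on $k=k_m$ is the degree of the contact graph.

\begin{lemma}\label{lem:spectrum}
We have $Q_0(s)>Q_1(s)>\dots>Q_m(s)$ and $Q_m(s)<0$, and $g_0,\dots,g_{m-1}$ are positive. The matrix $A/k$ acts as $1$ on constants and as $s$ on linear functions. On the orthogonal complement of these functions its eigenvalues are at most $Q_2(s)$.
\end{lemma}

\begin{proof}
Let $l\leq m-1$ and $P=(Q_l-Q_{l+1})/(1-t)$. This polynomial has degree $l$ and a positive leading coefficient. Suppose that $P=(t-z)R$ with $z\geq s$. Since $\deg R<l$, orthogonality and (\ref{quad}) give
\[
0=N\int(1-t)PR=\sum_jk_j(1-t_j)(t_j-z)R(t_j)^2 .
\]
No term is positive, so all terms vanish. Then $P$ has $m>l$ roots, a contradiction. Hence $P(s)>0$, that is, $Q_l(s)>Q_{l+1}(s)$.

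For $l\leq m$, formula (\ref{quad}) gives $Ng_l/r_l=g(1)+kg(s)Q_l(s)$. As $g_m=0$, we get $g(1)=-kg(s)Q_m(s)$. Therefore $Q_m(s)<0$ and
\[
Ng_l/r_l=kg(s)\bigl(Q_l(s)-Q_m(s)\bigr)>0\qquad(l<m).
\]
By the addition formula and the design property, the matrices $E_l=\frac{r_l}N(Q_l(\ip xy))_{x,y\in X}$ with $l<m$ are mutually orthogonal projections. The image of $E_l$ consists of the restrictions of spherical harmonics of degree $l$. The matrix $(g(\ip xy))$ equals $g(1)I+g(s)A$, so
\[
A/k=\sum_{l<m}Q_l(s)E_l+Q_m(s)\Bigl(I-\sum_{l<m}E_l\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:f}
The coefficients $f_0,\dots,f_{2m-1}$ are positive, $f(1)=Nf_0$, and
\begin{equation}\label{f1}
f_1\geq\frac kN f'(s)\bigl(1-Q_2(s)\bigr).
\end{equation}
Every $(d,N,s)$-code is sharp and has inner products $t_1,\dots,t_m$.
\end{lemma}

\begin{proof}
Let $\Pi=(t-s)g$. By (\ref{quad}), $\Pi_l=r_l\Pi(1)/N>0$ for $l<m$, and clearly $\Pi_m>0$. A product $Q_iQ_j$ is a non-negative combination of Gegenbauer polynomials in which $Q_{i+j}$ occurs. So all coefficients of $f=\Pi g$ are positive. Also $f(1)=Nf_0$ by (\ref{quad}).

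It follows that every $(d,N,s)$-code gives equality in (\ref{lp}). It is therefore a $(2m-1)$-design with inner products among the $t_j$. It satisfies (\ref{quad}), which determines the shell sizes, so each $t_j$ occurs.

The polynomial $p=(1-t^2)f'$ has degree $2m$ and $p_{2m}<0$. It vanishes at $1,t_1,\dots,t_{m-1}$. Since $X$ is a $(2m-1)$-design,
\[
\frac kN(1-s^2)f'(s)=\frac1{N^2}\sum_{x,y\in X}p(\ip xy)=p_0+\frac{p_{2m}}{N^2}\sum_{x,y\in X}Q_{2m}(\ip xy)\leq p_0 .
\]
Integration by parts gives $p_0=(d-1)\int tf=\frac{d-1}df_1$. As $1-Q_2(s)=\frac d{d-1}(1-s^2)$, this proves (\ref{f1}).
\end{proof}

\section{Strong stability of sharp codes}\label{sect:strong}

A \emph{field} on $X$ is a family of vectors $v_x\in x^\perp$, $x\in X$. It changes inner products at the rate
\[
\delta(x,y)=\ip{v_x}y+\ip x{v_y}.
\]
Let $\E_x$ denote the average over $X$, and $\E_{x\sim y}$ the average over ordered edges. Put
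\[
\|v\|^2=\E_x|v_x|^2,\quad \rho=\max_x|v_x|,\quad\|\delta\|^2=\E_{x\sim y}\delta(x,y)^2,\quad S=d\,\E_x v_xx^T .
\]
Then $\tr S=0$, and $\E_{x\sim y}\delta(x,y)=0$ by Lemma \ref{lem:shell}. We call $v$ \emph{normalized} if $S$ is symmetric. Any field can be normalized, without changing $\delta$, by subtracting an infinitesimal rotation.

In the next lemma, the second variation of (\ref{lp}) bounds a certain quadratic form from below, while Lemma \ref{lem:spectrum} bounds it from above. The upper bound uses a stress matrix with a single eigenvalue of exceptional sign. This device is known from the rigidity theory of coned polytopes; see \cite{CGTW,PPW} and the work of Lov\'asz, Izmestiev and Winter discussed there.

\begin{lemma}\label{lem:korn}
Every normalized field satisfies $\|v\|^2\leq K\|\delta\|^2$, where
\[
K=\frac{(2m-1)d}{(s-t_{m-1})(1-s)^2}.
\]
If, in addition, $\delta\leq\varepsilon$ on all edges, then $\rho\leq2NK\varepsilon$.
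\end{lemma}

\begin{proof}
Write $v_x=\bar v+Sx+w_x$, where $\bar v=\E_xv_x$. This is the orthogonal decomposition of $v$ into its constant part, its linear part and the rest. Put $\sigma^2=\E_x|Sx|^2$ and
\[
\omega=\E_{x\sim y}\ip{v_x}{v_y}-s\|v\|^2,\qquad\gamma=s-Q_2(s)=\frac{(1-s)(1+ds)}{d-1}.
\]
Lemma \ref{lem:spectrum}, applied to each coordinate of $v$, gives
\begin{equation}\label{upper}
\omega\leq(1-s)|\bar v|^2-\gamma\|w\|^2 .
\end{equation}

For small $\tau$, consider the unit vectors $x(\tau)=\sqrt{1-\tau^2|v_x|^2}\,x+\tau v_x$. On an edge,
\[
\ip{x(\tau)}{y(\tau)}=s+\tau\delta(x,y)+\tau^2\Bigl(\ip{v_x}{v_y}-\frac s2|v_x|^2-\frac s2|v_y|^2\Bigr)+O(\tau^3).
\]
Apply (\ref{lp}) with $l=1$ to these vectors. The diagonal terms add up to $N^2f_0$, and the other non-edges contribute non-positive terms. Hence
\[
\frac kN\,\E_{x\sim y}f(\ip{x(\tau)}{y(\tau)})\geq f_1|\E_xx(\tau)|^2=f_1\tau^2|\bar v|^2+O(\tau^3).
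\]
The constant and linear terms on the left vanish. Comparing the coefficients of $\tau^2$ and using (\ref{f1}), we obtain
\begin{equation}\label{lower}
\omega+\kappa\|\delta\|^2\geq\bigl(1-Q_2(s)\bigr)|\bar v|^2,\qquad\kappa=\frac{f''(s)}{2f'(s)}=\sum_{j<m}\frac2{s-t_j}.
\end{equation}
Together, (\ref{upper}) and (\ref{lower}) give
\begin{equation}\label{nonlinearpart}
\gamma\bigl(|\bar v|^2+\|w\|^2\bigr)\leq\kappa\|\delta\|^2 .
\end{equation}

It remains to bound $\sigma$. Let $c=\frac{1-s^2}{d-1}$, so that $c\leq\frac2d(1-s^2)$. By Lemma \ref{lem:shell} and the symmetry of $S$,
\begin{align*}
\E_{x\sim y}\delta(x,y)\ip{Sx}y&=2\E_{x\sim y}\ip{v_x}y\ip{Sx}y=2c\,\E_x\ip{v_x}{Sx}=2c\sigma^2,\\
\E_{x\sim y}\ip{Sx}y^2&=\E_x\Bigl(s^2\ip{Sx}x^2+c\bigl(|Sx|^2-\ip{Sx}x^2\bigr)\Bigr)\leq\frac2d\sigma^2 .
\end{align*}
For $m=2$ the last inequality holds because $Q_2(s)<0$, so that $s^2<1/d$. For $m\geq3$ it holds because $X$ is a $4$-design and $\tr S=0$, so that $\E_x\ip{Sx}x^2=\frac2{d+2}\sigma^2$. The Cauchy--Schwarz inequality now gives $\sigma^2\leq\|\delta\|^2/(2dc^2)$. Since $s\geq0$ and $s-t_{m-1}\leq2$,
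\[
\frac\kappa\gamma+\frac1{2dc^2}\leq\frac{2(m-1)d}{(s-t_{m-1})(1-s)}+\frac d{2(1-s)^2}\leq K .
\]
With (\ref{nonlinearpart}), this proves the first claim.

If $\delta\leq\varepsilon$ on edges, then, because $\delta\geq-2\rho$,
\[
0\leq\E_{x\sim y}(\varepsilon-\delta)(\delta+2\rho)=2\rho\varepsilon-\|\delta\|^2.
\]
Hence $\rho^2\leq N\|v\|^2\leq2NK\rho\varepsilon$.
\end{proof}

The case $\varepsilon=0$ says that every sharp code with $m\geq2$ is infinitesimally jammed in the sense of \cite{CJKT}. We now pass from fields to codes.

\begin{lemma}\label{lem:nonlinear}
Let $L\geq1$ be such that $\rho\leq L$ for every normalized field on $X$ with $\delta\leq1$ on edges. Let $Y=\{x':x\in X\}$ be a $(d,N,s+\varepsilon)$-code with $\sum_x|x'-x|^2\leq(6L)^{-2}$. Then there is a field $v$ with $\rho\leq L\varepsilon(1+12L^2\varepsilon)$ such that $\dist(X,Y)\leq\arcsin\rho$ and
\begin{equation}\label{taylor}
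|\ip{x'}{y'}-\ip xy-\delta(x,y)|\leq3\rho^2\qquad(x,y\in X).
\end{equation}
In particular, $\delta\leq\varepsilon+3\rho^2$ on edges.
\end{lemma}

\begin{proof}
Move $Y$ by an isometry so as to minimize $\sum|x'-x|^2$. Then $\sum x'x^T$ is symmetric, so the field $v_x=x'-\ip{x'}xx$ is normalized. We have $\rho\leq1/(6L)$ and $x'=c_xx+v_x$, where $c_x=\sqrt{1-|v_x|^2}$. The expression inside the absolute value in (\ref{taylor}) equals
\[
(c_xc_y-1)\ip xy+(c_y-1)\ip{v_x}y+(c_x-1)\ip x{v_y}+\ip{v_x}{v_y}.
\]
Its absolute value is at most $2\rho^2+2\rho^3\leq3\rho^2$. Therefore $\rho\leq L(\varepsilon+3\rho^2)\leq L\varepsilon+\rho/2$. This gives first $\rho\leq2L\varepsilon$, and then $\rho\leq L\varepsilon+12L^3\varepsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that the conclusion fails for $(d,N,s+\varepsilon_n)$-codes $Y_n$ with $\varepsilon_n\to0$. After passing to a subsequence, $Y_n$ converges to a $(d,N,s)$-code $X$. By Lemma \ref{lem:f}, $X$ is sharp with inner products $t_1,\dots,t_m$. By Lemma \ref{lem:korn}, for large $n$ we may apply Lemma \ref{lem:nonlinear} with $L=2NK$. Thus $\dist(X,Y_n)\leq2NK\varepsilon_n+O(\varepsilon_n^2)$. This is a contradiction, since $2NK$ is strictly smaller than the constant in the theorem.
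\end{proof}

\section{Estimates for the two kissing configurations}\label{sect:kissing}

In this section $X$ is $X_8$ or $X_{24}$. We use the following facts (see \cite{CS} and \cite[Sections 4 and 5]{BG}).
\begin{itemize}
\item We have $X=-X$, and $x\sim y$ implies $x-y\in X$.
\item In $X_8$, the shells with inner products $-1,\pm\frac12,0$ have sizes $1$, $56$, $126$. In $X_{24}$, the shells with inner products $-1,\pm\frac12,\pm\frac14,0$ have sizes $1$, $4600$, $47104$, $93150$.
\item Two orthogonal points have $2(d-2)$ common neighbours. Two points of $X_{24}$ with inner product $\frac14$ have $275$ common neighbours.
\end{itemize}
Regular hexagons were used in \cite{CJKT} to prove infinitesimal jamming, and sets of common neighbours were used in \cite{BG}. We combine the two by averaging over the hexagons through common neighbours.

\begin{lemma}\label{lem:range}
If a field satisfies $\delta\leq1$ on edges, then $\delta(x,y)$ lies in the following interval.
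\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
\ip xy&\pm1&\frac12&-\frac12&0&\frac14&-\frac14\\ \hline
\delta(x,y)&\{0\}&[-5,1]&[-4,2]&[-10,14]&[-\frac{55}4,20]&[-20,\frac{85}4]
\end{array}
\]
\end{lemma}

\begin{proof}
The first column is immediate. An edge $a\sim u$ lies in the regular hexagon
\[
(x_0,\dots,x_5)=(a,\ u,\ u-a,\ -a,\ -u,\ a-u).
\]
Put $\alpha_i=\ip{v_{x_i}}{x_{i+1}}$, with indices modulo $6$. Since $x_{i-1}+x_{i+1}=x_i$, we have $\delta(x_i,x_{i+j})=\alpha_i-\alpha_{i+j}$ for $j=1,2$. Thus $\alpha_i\leq\alpha_{i+1}+1$, and consequently
\begin{equation}\label{hex}
\alpha_i\leq\alpha_{i+j}+j\qquad(0\leq j\leq5).
\end{equation}
This gives the columns $\pm\frac12$, because every such pair lies in a hexagon. The values of $\delta$ on the six sides add up to zero, so also
\begin{equation}\label{opposite}
\delta(x,y)+\delta(-x,-y)\geq-4\qquad(x\sim y).
\end{equation}

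Now let $\ip ab=t\in\{0,\frac14\}$, and let $U$ be the set of common neighbours of $a$ and $b$. It lies on a sphere with centre $u_0=\frac{a+b}{2+2t}$ in an affine space of dimension $d-2$. After rescaling this sphere, edges correspond to the inner product $s'=\frac t{1+2t}$. So $U$ becomes a $(d-2,2d-4,0)$-code or a $(22,275,1/6)$-code. Sharp codes with these parameters exist, so the rescaled $U$ is sharp by Lemma \ref{lem:f}. In particular, $U$ has centroid $u_0$ and its contact graph is regular. By Lemma \ref{lem:shell}, the neighbours of $u$ in $U$ have centroid
\begin{equation}\label{centroid}
s'u+(1-s')u_0=s'u+\frac{a+b}{2(1+2t)}.
\end{equation}

From here on, $\alpha_i$ denotes the average over $u\in U$ of the numbers defined above, and $\beta_i$ denotes the same average with $b$ in place of $a$. Both sequences satisfy (\ref{hex}). We have $\alpha_0=\ip{v_a}{u_0}$, $\beta_0=\ip{v_b}{u_0}$ and $\beta_3=-\ip{v_{-b}}{u_0}$, so
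\begin{equation}\label{ab}
\delta(a,b)=(2+2t)(\alpha_0+\beta_0),\qquad\delta(a,-b)=-(2+2t)(\alpha_0+\beta_3).
\end{equation}
Further, $\alpha_1+\beta_1$ is the average of $-\ip{v_u}{a+b}$, and $\alpha_4+\beta_4$ is the average of $\ip{v_{-u}}{a+b}$. Let $D_\pm$ be the average of $\delta$ over the edges within $\pm U$. Then (\ref{centroid}) gives
\[
\alpha_1+\beta_1=-(1+2t)D_+,\qquad\alpha_4+\beta_4=-(1+2t)D_- .
\]
Here $D_-\leq1$, and $D_++D_-\geq-4$ by (\ref{opposite}). By (\ref{hex}),
\begin{align*}
\alpha_0+\beta_0&\geq(\alpha_4-2)+(\beta_4-2)\geq-5-2t,\\
\alpha_0+\beta_3&\geq(\alpha_4-2)+(\beta_4-5)\geq-8-2t .
\end{align*}
Again by (\ref{hex}), $2\alpha_0\leq\alpha_1+\alpha_4+5$, and both $2\beta_0$ and $2\beta_3$ are at most $\beta_1+\beta_4+5$. Hence both $\alpha_0+\beta_0$ and $\alpha_0+\beta_3$ are at most $2(1+2t)+5$. Substituting these bounds in (\ref{ab}) gives the remaining columns.
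\end{proof}

\begin{lemma}\label{lem:point}
Let $h_j$ be half the length of the interval that Lemma \ref{lem:range} assigns to $t_j$. Every normalized field with $\delta\leq1$ on edges satisfies
\[
\rho\leq\frac{2(d-1)}3+\frac d{N\sqrt{d-1}}\sum_jk_jh_j\sqrt{1-t_j^2}.
\]
\end{lemma}

\begin{proof}
We first bound $S$. Let $e$ be a unit vector and $c=\frac3{4(d-1)}$. As $y$ runs over the neighbours of $x$, the vectors $y-x/2$ form a centrally symmetric set, because $x-y$ is also a neighbour. Their third moments therefore vanish, and Lemma \ref{lem:shell} gives
\[
\E_{x\sim y}\delta(x,y)\ip e{x\pm y}^2=2\E_{x\sim y}\ip{v_x}y\ip e{x\pm y}^2=\pm2c\ip{Se}e\,\frac{2\pm1}d .
\]
Since $\delta\leq1$, the left side is at most $\E_{x\sim y}\ip e{x\pm y}^2=\frac{2\pm1}d$. So the symmetric matrix $S$ has operator norm at most $\frac1{2c}=\frac{2(d-1)}3$.

Now let $e\perp x$. Since $X$ is a $2$-design and $S=S^T$,
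\[
\ip{v_x+Sx}e=\frac dN\sum_{y\in X}\delta(x,y)\ip ey .
\]
On each shell $\ip ey$ has mean zero, so we may subtract from $\delta(x,y)$ the midpoint of its interval. By Lemma \ref{lem:shell} and the Cauchy--Schwarz inequality, the $j$th shell then contributes at most $k_jh_j\sqrt{(1-t_j^2)/(d-1)}$ to the sum.
\end{proof}

The next lemma replaces the compactness argument. Inner products are rounded to the roots of a polynomial, as in \cite{CK09} and \cite{BG}; we then identify the rounded matrix by a quadratic equation. Let $T=\{t_1,\dots,t_m\}$ and $\lambda=N/d$. Put $q=2$ for $X_8$ and $q=4$ for $X_{24}$. Then $\lambda$ and all $qt_j$ are integers.

\begin{lemma}\label{lem:round}
Let $F$ have non-negative Gegenbauer coefficients, with $F_0=1$, $F_2\geq1$ and $F(1)=N$. Suppose that
\begin{equation}\label{Fcond}
F(t)+\min_j(t-t_j)^2\leq M\varepsilon\qquad(-1\leq t\leq\tfrac12+\varepsilon),
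\end{equation}
and that $\zeta=N\sqrt{M\varepsilon}$ satisfies $(\lambda+2\sqrt\lambda+2)\zeta<q^{-2}$. Then every $(d,N,1/2+\varepsilon)$-code is isometric to a code $\{x':x\in X\}$ with $\sum|x'-x|^2\leq\zeta^2/(\lambda-\zeta)$.
\end{lemma}

\begin{proof}
Let $Y$ be the code, $G$ its Gram matrix, and $B=\sum_{y\in Y}yy^T$. Round each off-diagonal entry of $G$ to a nearest element of $T$. Call the result $G_0$, and put $H=G-G_0$. In the Frobenius norm,
\[
\|B-\lambda I\|^2=\frac{d-1}d\sum_{x,y\in Y}Q_2(\ip xy).
\]
So (\ref{lp}) with $l=2$ and (\ref{Fcond}) give $\|H\|^2+\|B-\lambda I\|^2\leq\zeta^2$.

The entries of $G^2-\lambda G$ are $x^T(B-\lambda I)y$, and the rows of $G$ have squared length $x^TBx\leq\lambda+\zeta$. Hence the entries of
\[
G_0^2-\lambda G_0=(G^2-\lambda G)-GH-HG+H^2+\lambda H
\]
have absolute value at most $(1+2\sqrt{\lambda+\zeta}+\zeta+\lambda)\zeta<q^{-2}$. They are integer multiples of $q^{-2}$, so $G_0^2=\lambda G_0$. As $\tr G_0=N$, the matrix $G_0$ is positive semi-definite of rank $d$. It is thus the Gram matrix of a $(d,N,1/2)$-code, which is isometric to $X$ by \cite{BS}.

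The non-zero eigenvalues of $G$ are those of $B$. So any eigenvalues $\mu$ of $G$ and $\nu$ of $G_0$ are each either zero or at least $\lambda-\zeta$, and they satisfy $(\sqrt\mu-\sqrt\nu)^2\leq(\mu-\nu)^2/(\lambda-\zeta)$. Expanding in the two eigenbases gives
\[
2N-2\tr(\sqrt G\sqrt{G_0})=\|\sqrt G-\sqrt{G_0}\|^2\leq\zeta^2/(\lambda-\zeta).
\]
Regard the labelled codes as $N\times d$ matrices. By polar decomposition, $Y^TX$ and $\sqrt G\sqrt{G_0}$ have the same non-zero singular values. Their sum $\Sigma$ is at least $\tr(\sqrt G\sqrt{G_0})$, and $\min_{R\in O(d)}\|YR-X\|^2=2N-2\Sigma$.
\end{proof}

Finally, lower bounds reduce to the construction of a single field.

\begin{lemma}\label{lem:lowerbound}
Suppose that a field satisfies $\delta\leq1$ on edges and $\delta(a,b)=\Gamma>0$ for a pair with $\ip ab=t$. Let $\Gamma'<\Gamma$. For all small $\varepsilon>0$ there is a $(d,N,1/2+\varepsilon)$-code $Y$ that is not $\Gamma'\varepsilon$-close to $X$ and has $\dist(X,Y)>\Gamma'\varepsilon/(2\sqrt{1-t^2})$.
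\end{lemma}

\begin{proof}
Take the points $x(\tau)$ from the proof of Lemma \ref{lem:korn}, with $\tau=\varepsilon-3\rho^2\varepsilon^2$. The computation proving (\ref{taylor}) shows that they form a $(d,N,1/2+\varepsilon)$-code, and that $\ip{a(\tau)}{b(\tau)}=t+\Gamma\varepsilon+O(\varepsilon^2)$. Among all entries of the Gram matrix of $X$, the one nearest to this number is $t$. Likewise, the angle between $a(\tau)$ and $b(\tau)$ differs from every angle in $X$ by at least $\Gamma\varepsilon/\sqrt{1-t^2}-O(\varepsilon^2)$. This quantity is therefore at most $2\dist(X,Y)$.
\end{proof}

\section{Stability of the $(8,240,1/2)$-code}\label{sect:8}

We use the polynomial of \cite{Lev79,OS},
\[
F(t)=\tfrac{320}3(t+1)(t+\tfrac12)^2t^2(t-\tfrac12).
\]
Its Gegenbauer coefficients are non-negative, with $F_0=1$, $F_2=25$ and $F(1)=240$. On the part of $[-1,\frac12]$ nearest to a root $t_j$, bound each factor of $|F(t)|/(t-t_j)^2$ by its minimum there. The smallest of the resulting bounds is $5/4$, for $t_j=0$ and $t_j=-\frac12$. Since also $F'(\frac12)=40$, condition (\ref{Fcond}) holds with $M=41$ for $\varepsilon\leq10^{-11}$.

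Here $\lambda=30$ and $\zeta<0.005$, so $(\lambda+2\sqrt\lambda+2)\zeta<43\cdot0.005<\frac14$. Lemma \ref{lem:round} gives $\sum|x'-x|^2<10^{-6}$. The bound in Lemma \ref{lem:point} is
\[
\frac{14}3+\frac{168\sqrt3+1512}{30\sqrt7}<27.4 .
\]
So Lemma \ref{lem:nonlinear} applies with $L=27.4$ and gives $\dist(X_8,Y)\leq\arcsin\rho\leq28\varepsilon$. By (\ref{taylor}) and Lemma \ref{lem:range}, corresponding entries of the Gram matrices differ by at most
\[
14(\varepsilon+3\rho^2)+3\rho^2\leq14\varepsilon+4\cdot10^4\varepsilon^2 .
\]

To prove optimality, fix orthogonal $a,b\in X_8$ and let $\ell(x)=\ip x{a+b}$. This function takes the values $0,\pm\frac12,\pm1$ on $X_8$. Define $v_x=z(x)(a+b-\ell(x)x)$, where $z(a)=z(b)=7$ and, at all other points,
\[
z(x)=-5,\ 0,\ -\tfrac32,\ 0,\ -1\quad\text{for}\quad\ell(x)=1,\ \tfrac12,\ 0,\ -\tfrac12,\ -1,
\]
respectively. On an edge we have $|\ell(x)-\ell(y)|=|\ell(x-y)|\leq1$ and
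\[
\delta(x,y)=z(x)\bigl(\ell(y)-\tfrac12\ell(x)\bigr)+z(y)\bigl(\ell(x)-\tfrac12\ell(y)\bigr).
\]
Up to the order of $x$ and $y$, this vanishes except in the following cases.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
(\ell(x),\ell(y))&(1,1)&(1,0)&(0,\pm\frac12)&(0,-1)&(-1,-1)\\ \hline
\delta(x,y)&\frac{z(x)+z(y)}2&-\frac{z(x)+3}2&\mp\frac34&1&1
\end{array}
\]
Since $ab$ is not an edge, all these values are at most $1$. On the other hand, $\delta(a,b)=14$. Lemma \ref{lem:lowerbound} completes the proof of Theorem \ref{thm:8}.

\section{Stability of the $(24,196560,1/2)$-code}\label{sect:24}

The polynomial of \cite{Lev79,OS} is now
\[
F(t)=\tfrac{1490944}{15}(t+1)(t+\tfrac12)^2(t+\tfrac14)^2t^2(t-\tfrac14)^2(t-\tfrac12).
\]
Its Gegenbauer coefficients are non-negative, with $F_0=1$, $F_2=3289/17$ and $F(1)=196560$. We bound $|F(t)|/(t-t_j)^2$ factor by factor as before. The smallest bound occurs for $t_j=0$ and equals $\frac{1490944}{15}\cdot\frac{189}{8^8}>1.1$. Since $F'(\frac12)=1310.4$, condition (\ref{Fcond}) holds with $M=1311$ for $\varepsilon\leq10^{-24}$.

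Here $\lambda=8190$ and $\zeta<7.2\cdot10^{-6}$, so $(\lambda+2\sqrt\lambda+2)\zeta<8374\zeta<\frac1{16}$. Lemma \ref{lem:round} gives $\sum|x'-x|^2<10^{-14}$. The bound in Lemma \ref{lem:point} is
\[
\frac{46}3+\frac{13800\sqrt3+441600\sqrt{15}+1117800}{8190\sqrt{23}}<87.95 .
\]
Lemma \ref{lem:nonlinear} with $L=87.95$ gives $\dist(X_{24},Y)\leq\arcsin\rho\leq88\varepsilon$. Corresponding entries of the Gram matrices differ by at most
\[
\tfrac{85}4(\varepsilon+3\rho^2)+3\rho^2\leq\tfrac{85}4\varepsilon+6\cdot10^5\varepsilon^2 .
\]

To prove optimality, fix $a,b\in X_{24}$ with $\ip ab=-\frac14$, and call $(4\ip xa,4\ip xb)$ the \emph{type} of $x$. The points $\pm a$ and $\pm b$ have types $\pm(4,-1)$ and $\pm(-1,4)$. All other types lie in $\{-2,\dots,2\}^2$. The types $\pm(2,2)$ do not occur: if $x$ had type $(2,2)$, then $x-a\in X_{24}$ would have inner product $\frac34$ with $b$.

We assign a vector $W(p)=(W_1,W_2)$ to each type $p$ as follows.
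\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccc}
p&(4,-1)&(-4,1)&(2,-2)&(2,1)&(2,0)&(-2,-1)&(1,0)\\ \hline
W&(0,68)&(0,-20)&(-6,-18)&(-22,8)&(-5,-5)&(2,0)&(0,-1)
\end{array}
\]
The mirror types, obtained by exchanging the coordinates of $p$, receive the vector $W(p)$ with its coordinates exchanged. All other types receive $(0,0)$. For $x$ of type $p$, let $v_x$ be the projection of $\frac16(W_1a+W_2b)$ onto $x^\perp$. Then
\[
\delta(a,b)=2\cdot\frac{68}6\cdot\frac{15}{16}=\frac{85}4 .
\]
If $x\sim y$ have types $p$ and $r$, then $p-r$ is also a type, and
\[
48\,\delta(x,y)=D(p,r):=W(p)\cdot(2r-p)+W(r)\cdot(2p-r).
\]
We check that $D(p,r)\leq48$ on all edges, using the mirror symmetry of $D$.

First consider edges containing one of $\pm a,\pm b$. For $p=(4,-1)$ the possible types $r$ are $(2,1),(2,0),(2,-1),(2,-2)$, and $D=48,48,-68,-240$, respectively. For $p=(-4,1)$ the possible types are the negatives of these, and $D=48,20,-20,48$.

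Now let $p$ and $r=(i,j)$ both lie in $\{-2,\dots,2\}^2$. For $p=(2,-2)$ and $p=(2,1)$, the next tables give $D(p,r)$ when $p-r$ also lies in this square. A dot marks a case in which $r$ or $p-r$ equals $(2,2)$.
\[
\begin{array}{c|rrr}
\multicolumn{4}{c}{p=(2,-2)}\\
i\backslash j&-2&-1&0\\ \hline
0&48&12&-24\\
1&36&0&-32\\
2&48&-12&-38
\end{array}
\qquad\qquad
\begin{array}{c|rrrr}
\multicolumn{5}{c}{p=(2,1)}\\
i\backslash j&-1&0&1&2\\ \hline
0&\cdot&36&48&48\\
1&-24&-10&8&48\\
2&-68&-72&-72&\cdot
\end{array}
\]
For these two values of $p$, the only other possibility is $x-y\in\{\pm a,\pm b\}$. Then either $p=(2,-2)$ and $r\in\{(-2,-1),(1,2)\}$, or $p=(2,1)$ and $r=(-2,2)$. In all three cases $D=48$.

On every remaining edge, each endpoint either has $W=(0,0)$ or has, up to mirror symmetry, type $(2,0)$, $(-2,-1)$ or $(1,0)$. For these three types, $W(p)\cdot(2r-p)$ equals $10-10(i+j)$, $4i+4$ and $-2j$, respectively. The last two are at most $12$. The first is at most $20$, because the coordinate sum $2-i-j$ of the type $p-r$ is at most $3$. Thus $D\leq40$ on these edges.

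Hence $\delta\leq1$ on all edges. Lemma \ref{lem:lowerbound} with $\Gamma=\frac{85}4$ and $t=-\frac14$ completes the proof of Theorem \ref{thm:24}.

\begin{thebibliography}{99}

\bibitem{BS} E. Bannai, N. J. A. Sloane, Uniqueness of certain spherical codes, \emph{Canad. J. Math.} 33 (1981), 437--449.

\bibitem{BBGK} K. B\"or\"oczky, K. J. B\"or\"oczky, A. Glazyrin, \'A. Kov\'acs, Stability of the simplex bound for packings by equal spherical caps determined by simplicial regular polytopes, arXiv:1711.00211.

\bibitem{BG} K. J. B\"or\"oczky, A. Glazyrin, Stability of optimal spherical codes, arXiv:1711.06012.

\bibitem{BRR} K. J. B\"or\"oczky, D. Radchenko, J. P. G. Ramos, A quantitative stability result for the sphere packing problem in dimensions 8 and 24, arXiv:2303.07908.

\bibitem{CJKT} H. Cohn, Y. Jiao, A. Kumar, S. Torquato, Rigidity of spherical codes, \emph{Geom. Topol.} 15 (2011), 2235--2273.

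\bibitem{CK07} H. Cohn, A. Kumar, Universally optimal distribution of points on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{CK09} H. Cohn, A. Kumar, Optimality and uniqueness of the Leech lattice among lattices, \emph{Ann. of Math.} 170 (2009), 1003--1050.

\bibitem{CGTW} R. Connelly, S. J. Gortler, L. Theran, M. Winter, The stress-flex conjecture, arXiv:2404.15590.

\bibitem{CS} J. H. Conway, N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{DGS} P. Delsarte, J.-M. Goethals, J. J. Seidel, Spherical codes and designs, \emph{Geom. Dedicata} 6 (1977), 363--388.

\bibitem{Lev79} V. I. Levenshtein, On bounds for packings in $n$-dimensional Euclidean space, \emph{Soviet Math. Dokl.} 20 (1979), 417--421.

\bibitem{Lev92} V. I. Levenshtein, Designs as maximum codes in polynomial metric spaces, \emph{Acta Appl. Math.} 29 (1992), 1--82.

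\bibitem{OS} A. M. Odlyzko, N. J. A. Sloane, New bounds on the number of unit spheres that can touch a unit sphere in $n$ dimensions, \emph{J. Combin. Theory Ser. A} 26 (1979), 210--214.

\bibitem{PPW} E. Pachyli, R. Prosanov, M. Winter, Second-order rigidity of coned polytope frameworks and the stress-flex conjecture from a vector-valued Schl\"afli formula, arXiv:2607.14878.

\end{thebibliography}

\end{document}
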